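\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\dist}{\mathsf{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{Continuous Capacity-Achieving Inputs and Support Growth for the Amplitude-Constrained Fading Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gaussian fading channel with amplitude constraint $A$ and a gain $H$ known to the receiver. Without fading, the capacity-achieving input has finitely many mass points, and their number is now known to be of order $A^{4/3}$. We show that discreteness fails for standard fading models. Under an integral condition on the tail of $H$, which log-normal and gamma--gamma fading satisfy, the capacity-achieving input has a smooth positive density everywhere outside a boundary layer whose width does not depend on $A$. For lighter tails, of the form $\exp(-x^\beta)$ with $\beta>2/3$, we show that the input has at least of order $A^{4\beta/(3\beta-2)}$ amplitude levels. In particular, Rayleigh fading requires at least of order $A^2$ levels, so the $4/3$ law does not survive fading. The results hold in every dimension.

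Both results come from one iteration. A Newton step constructs an analytic density that nearly solves the optimality equations, and an energy estimate shows that the optimal input is close to that density. Each round improves the precision and uses up a layer near the boundary. If the layers have finite total width, the approximation becomes exact.
\end{abstract}

\section{Introduction}
We study the memoryless fading channel
\begin{equation}
Y=HX+Z,\label{eq:channel}
\end{equation}
where the input $X\in\bbR^d$ satisfies $|X|\le A$, the noise $Z$ is standard normal in $\bbR^d$, and $H>0$ is a scalar gain known to the receiver only. The three variables are independent. Throughout, we assume that
\begin{equation}
\bbE[H^2]<\infty,\qquad \bbE[\log^+(1/H)]<\infty.\label{eq:standing}
\end{equation}
The case $d=1$ includes, after centering the input, the peak-limited optical intensity channel with turbulence. The case $d=2$ is the complex baseband channel, since the receiver can remove the phase of the gain. The capacity is
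\begin{equation}
C(A)=\max_{X:\,|X|\le A}I(X;Y\mid H).
\end{equation}
The maximizing distribution $P_{X^*}$ is unique and isotropic. We write $K(A)=|\supp(P_{|X^*|})|$ for its number of amplitude levels, which may be infinite. For $d=1$, the number of support points is $2K(A)$ or $2K(A)-1$.

When $H$ is constant, this problem goes back to Shannon~\cite{Shannon}. Smith~\cite{Smith} proved that the optimal scalar input has finite support, and Shamai and Bar-David~\cite{ShamaiBarDavid} proved that the optimal complex input has finitely many amplitude levels. Smith's argument was later carried over to other additive noises~\cite{Tchamkerten}, to noncoherent Rayleigh fading~\cite{AbouFaycal}, and to conditionally Gaussian channels~\cite{Chan}. For fading known to the receiver, ElMoslimany and Duman~\cite{ElMoslimanyDuman} proved discreteness when the gain is bounded. Continuous optimal inputs are known to occur when the noise is not smooth, for example with uniform noise and certain costs~\cite{Stapmanns}.

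The size of the support in the scalar channel without fading has been determined only recently. Dytso et al.~\cite{DYPS} placed it between the orders $A$ and $A^2$. Wang, Barletta and Dytso~\cite{WBD} raised the lower bound to $A\sqrt{\log A}$ by showing that the optimal output is nearly uniform, and they proposed vector and fading channels as a next step. The order $A^{4/3}$, predicted in~\cite{Mattingly,AbbottMachta}, was obtained as a lower bound by Firdaus, Barletta and Dytso~\cite{FBD}. Li~\cite{Li} and Fan, Zou, Gao and Wang~\cite{Fan} found the exact asymptotics, including the constant. Abbott and Machta~\cite{AbbottMachta} suggested that the exponent $4/3$ is in some sense universal among nonsingular one-dimensional models.

This leaves two questions about~\eqref{eq:channel} when the gain is unbounded, as it is in the usual fading models. Is the optimal input still discrete? When it is, does the $4/3$ law persist? We show that the answer to both is no.

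Several of our tools come from earlier work. Testing the optimality conditions against a Gaussian weight, and moving that weight through the convolution, is the method of~\cite[Lem.~5 and Thm.~1]{FBD} and~\cite[Lem.~3.1]{Fan}. The latter lemma also contains the non-fading versions of our a priori bounds and of the test function that we use to locate support points. Those papers compare the output with a constant, at one noise level. With fading, deep fades let the boundary influence the whole interior, so a constant is no longer an accurate comparison. We construct the comparison density by a Newton scheme with shrinking domains of analyticity, in the manner of Moser~\cite{Moser}, and we prove an energy estimate that holds at all small noise levels at once.

\subsection{Outline and Contributions}
Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} contains the proofs: an inequality for Gaussian mixtures (Section~\ref{sec:bernstein}), properties of the optimal input (Section~\ref{sec:properties}), the two halves of the iteration (Sections~\ref{sec:newton} and~\ref{sec:energy}), and their combination (Sections~\ref{sec:iteration} and~\ref{sec:final}). Section~\ref{sec:conclusion} lists what remains open. Proposition~\ref{prop:properties} is proved in Appendix~\ref{app:properties}.

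The idea is as follows. Let $h(s)$ be the gain that is exceeded with probability $\rme^{-s}$. If the optimality conditions are controlled to precision $\rme^{-s}$ in some region, then gains of size $h(s)$ matter there, and they resolve the input on the scale $1/(\sqrt s\,h(s))$. We show that $s$ can be multiplied by $3/2$ at the price of retreating from the boundary by about $s^{3/2}/h(s)$. If these distances are summable, then at a finite depth the input agrees with a smooth density on every scale. If they are not, the iteration stops at a finite scale, and that scale bounds the gaps in the support.

\subsection{Notation}
Logarithms are natural. We write $B(x,R)$ for the closed Euclidean ball, $B_R=B(0,R)$, and $\bbE[\,\cdot\,;\mathcal A]$ for the expectation restricted to the event $\mathcal A$. The density of $\sqrt tZ$ is $\phi_t$, and $\sfP_t$ is convolution with $\phi_t$. Densities are identified with measures. For $z\in\bbC^d$ we put $z^2=\sum_jz_j^2$. The function $\sfP_tg$ is entire, and
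\begin{equation}
|\sfP_tg(x+\rmi\xi)|\le \rme^{|\xi|^2/(2t)}\,\sfP_t|g|(x).\label{eq:complex}
\end{equation}
The letter $c$ denotes a large constant that depends only on $d$ and the law of $H$, and may change from line to line.

For $g(x)=\int\widehat g(\omega)\rme^{\rmi\omega\cdot x}\rmd\omega$ and $a\ge0$, we define
\begin{equation}
[g]_a=\int\rme^{a|\omega|}|\widehat g(\omega)|\,\rmd\omega,\qquad \|g\|_a^2=\int\rme^{2a|\omega|}|\widehat g(\omega)|^2\,\rmd\omega.
\end{equation}
Then $[fg]_a\le[f]_a[g]_a$ and $\|fg\|_a\le[f]_a\|g\|_a$, and $\sfP_t$ is a contraction for both norms. Moreover, $g$ extends holomorphically to $|\xi|<a$ with $|g(x+\rmi\xi)|\le[g]_a$. The support of $\widehat g$ is called the spectrum of $g$.

\section{Main Results}\label{sec:main}
For $s,S\ge1$, define
\begin{equation}
h(s)=\sup\{x:\bbP[H\ge x]\ge\rme^{-s}\},\qquad J(S)=\int_1^S\frac{\sqrt s}{h(s)}\,\rmd s.
\end{equation}
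The function $h$ is positive and nondecreasing, and $\bbP[H\ge h(s)]\ge\rme^{-s}$. Writing $1/h(s)=\int_{h(s)}^\infty x^{-2}\rmd x$ and exchanging the integrals shows that $J(\infty)<\infty$ if and only if
\begin{equation}
\int_1^\infty\left(\log\frac1{\bbP[H\ge x]}\right)^{3/2}\frac{\rmd x}{x^2}<\infty.\label{eq:criterion}
\end{equation}

\begin{thm}\label{thm:density}
Suppose that \eqref{eq:criterion} holds. There is a constant $L_0$, depending only on $d$ and the law of $H$, such that for every $A>L_0$ the restriction of $P_{X^*}$ to $\{|x|<A-L_0\}$ has a strictly positive, infinitely differentiable density. As $A\to\infty$, this set has probability $1-O(1/A)$, and the total variation distance between $P_{X^*}$ and the uniform distribution on $B_A$ tends to zero.
\end{thm}

The second result needs no assumption on the tail.

\begin{thm}\label{thm:gaps}
There are constants $c_0$ and $S_0$, depending only on $d$ and the law of $H$, such that for all $A>0$ and $S\ge S_0$,
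\begin{equation}
\dist\big(x,\supp(P_{X^*})\big)\le\frac{c_0}{\sqrt S\,h(S)}\qquad\text{whenever }|x|\le A-c_0J(S).
\end{equation}
In particular, $K(A)\ge A\sqrt S\,h(S)/(4c_0)$ whenever $S\ge S_0$ and $c_0J(S)\le A/2$.
\end{thm}

\begin{cor}\label{cor:beta}
Suppose that $\bbP[H\ge x]\ge\exp(-ax^\beta)$ for some $a,\beta>0$ and all large $x$. Then, for all large $A$:
\begin{itemize}
\item if $\beta>2/3$, then $K(A)\ge c^{-1}A^{4\beta/(3\beta-2)}$;
\item if $\beta=2/3$, then $K(A)\ge\rme^{A/c}$;
\item if $\beta<2/3$, then the conclusions of Theorem~\ref{thm:density} hold.
\end{itemize}
Here $c$ may also depend on $a$ and $\beta$.
\end{cor}

We make the following remarks.
\begin{itemize}
\item Log-normal fading satisfies \eqref{eq:criterion}. So does gamma--gamma fading, which is a product of two independent gamma variables and has $\beta=1/2$. These are the standard models of atmospheric turbulence~\cite{ZhuKahn,AlHabash}. For them, no discrete input achieves capacity once $A$ is large.
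\item For these two models the type of the optimal input changes with $A$. By (P$_4$) in Proposition~\ref{prop:properties}, the optimal scalar input is binary for small $A$. For large $A$ it still has isolated atoms at $\pm A$, but almost all of its probability lies in a smooth density.
\item Rayleigh, Rician and Nakagami fading have $\beta=2$. Together with (P$_5$), the corollary gives $c^{-1}A^2\le K(A)<\infty$. An exponentially distributed gain requires at least of order $A^4$ levels. A product of $n$ independent Rayleigh gains has $\beta=2/n$, so a density appears for $n\ge4$.
\item For every fading law, $h(s)\ge h(1)$ gives $K(A)\ge c^{-1}A^{4/3}$ for large $A$. For constant $H$ and $d=1$ this is the order found in~\cite{FBD}, and it is sharp by~\cite{Li,Fan}.
\item We do not prove matching upper bounds in the presence of fading, nor that \eqref{eq:criterion} is necessary.
\end{itemize}

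\section{Proofs and Techniques}\label{sec:proofs}

\subsection{A Bernstein-Type Inequality for Gaussian Mixtures}\label{sec:bernstein}
Up to an error of size $\rme^{-k^2/16}$, a Gaussian mixture of variance $t$ behaves like a function of bandwidth $k/\sqrt t$. We need a local form of this fact. Fix a smooth even function $0\le\varphi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and let $\Psi(z)=(2\pi)^{-d}\int\varphi(\omega)\rme^{\rmi\omega\cdot z}\rmd\omega$. Integration by parts gives, for every $j$,
\begin{equation}
|\Psi(z)|+|\nabla\Psi(z)|\le c_j(1+|z|)^{-j}\rme^{2|\mathrm{Im}\,z|}.\label{eq:PW}
\end{equation}

\begin{lem}\label{lem:bernstein}
For $t>0$ and $k\ge1$ there is an even function $\kappa\ge0$, with $\int\kappa(w)\rme^{|w|^2/(8t)}\rmd w\le1$, that has the following property. Let $\sigma$ be a signed measure with $\sup_x|\sigma|(B(x,1))<\infty$, and let $g=\sfP_t\sigma$. For $y\in\bbR^d$, $z\in\bbC^d$ and $a=k|z|/\sqrt t$,
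\begin{equation}
|g(y+z)-g(y)|\le c\,\rme^{ca^2}\Big(a\,(\kappa*|g|)(y)+\rme^{-k^2/16}\,\sfP_{4t}|\sigma|(y)\Big).
\end{equation}
\end{lem}
\begin{proof}
By scaling, take $t=1$. Put $\Psi_k(w)=k^d\Psi(kw)$, $\Lambda(w)=\Psi_k(w)\rme^{-w^2/2}$ and $\Gamma(w)=\rme^{-w^2}$. Completing the square gives
\[
(\phi_1-\Lambda*\phi_1)(z)=(2\pi)^{-d/2}\rme^{-z^2/4}\,(\Gamma-\Psi_k*\Gamma)(z/2).
\]
For $z=x+\rmi\xi$, the last factor has modulus at most
\[
c\int_{|\omega|>k}\rme^{-|\omega|^2/4+|\omega||\xi|/2}\rmd\omega\le c\,\rme^{|\xi|^2/2-k^2/16}.
\]
Hence $|\phi_1-\Lambda*\phi_1|(w+z)\le c\,\rme^{2|z|^2-k^2/16}\phi_4(w)$ for real $w$ and complex $z$. Integrating against $|\sigma|$, we get
\begin{equation}
|g-\Lambda*g|(y+z)\le c\,\rme^{2|z|^2-k^2/16}\,\sfP_4|\sigma|(y).\label{eq:reproduce}
\end{equation}
On the other hand, \eqref{eq:PW} and $|z|\le a$ show that, for $|z'|\le|z|$,
\[
|\nabla\Lambda(w+z')|\le c\,k\,\rme^{ca^2}\,k^d(1+k|w|)^{-d-1}\rme^{-|w|^2/8}.
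\]
Let $\kappa(w)$ be a small constant multiple of $k^d(1+k|w|)^{-d-1}\rme^{-|w|^2/8}$. Then
\[
|\Lambda*g(y+z)-\Lambda*g(y)|\le c\,a\,\rme^{ca^2}(\kappa*|g|)(y).
\]
The lemma follows by adding \eqref{eq:reproduce} at $z$ and at $0$.
\end{proof}

\subsection{Properties of the Capacity-Achieving Distribution}\label{sec:properties}
Dividing $Y$ by $H$ turns \eqref{eq:channel} into $X+\sqrt TZ$, where $T=H^{-2}$ is a random noise variance known to the receiver. Let $\cX=B_A$ and define
\begin{equation}
\mu=\exp\Big(C(A)+\tfrac d2\bbE[\log(2\pi\rme T)]\Big)P_{X^*},\qquad f_t=\sfP_t\mu,\qquad u=\bbE[\sfP_T\log f_T].\label{eq:mu}
\end{equation}

\begin{prop}\label{prop:properties}
For every $A>0$, the distribution $P_{X^*}$ exists and is unique and isotropic. Moreover:
\begin{itemize}
\item[(P$_1$)] $u\ge0$ on $\cX$, and $u=0$ on $\supp(\mu)$.
\item[(P$_2$)] $\mu(B(x,1))\le c$ for all $x$.
\item[(P$_3$)] For all $y$,
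\[
|\log f_T(y)|\le G+\dist(y,\cX)^2/T,
\]
where $G=c(1+|\log H|+H^2)$ has finite mean.
\item[(P$_4$)] $A$ is an isolated point of $\supp(P_{|X^*|})$. If $A^2\,\bbE[H^4]<\bbE[H^2]$, it is the only point.
\item[(P$_5$)] If $\bbE[\rme^{aH^2}]<\infty$ for some $a>0$, then $K(A)<\infty$.
\end{itemize}
\end{prop}
\begin{proof}
The proof is given in Appendix~\ref{app:properties}.
\end{proof}

\paragraph{Rescaling.} Fix $L\ge1$ and $x_*$ with $B(x_*,3L)\subset\cX$. For the rest of Section~\ref{sec:proofs} we use the coordinate $(x-x_*)/L$. We replace $\cX$ by its image, $\mu$ by $L^{-d}$ times its image, and $T$ by $(LH)^{-2}$. The values of $f_T$ and $u$ at corresponding points do not change. Thus (P$_1$), (P$_2$) and (P$_3$) remain true, with the same $G$ and with constants independent of $A$, $L$ and $x_*$. In addition, $B_3\subset\cX$.

\paragraph{Scales.} Put $\gamma=1/(100d)$. A large constant $M$ will be fixed in the proof of Lemma~\ref{lem:energy}. After that we fix $\ell_*\ge M$ so large that all estimates below hold for $\ell\ge\ell_*$. To a precision $\ell$ and a width $b$ we associate
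\begin{equation}
\tau=\frac{b^2}{\gamma\ell},\qquad\theta=\frac{\gamma^3b^2}{\ell},\qquad\Delta=M\ell b.
\end{equation}
We call $(\ell,b)$ \emph{admissible} if
\begin{equation}
\ell\ge\ell_*,\qquad b\ge\ell^{-2},\qquad\Delta\le\tfrac14,\qquad\bbP[T\le\theta]\ge\rme^{-\gamma\ell}.\label{eq:admissible}
\end{equation}
In that case $\ell^{-5}\le\tau\le1$, $\theta\le\tau$ and $\Delta^2/\tau\ge\gamma\ell^3$. We write $x\preceq y$ for $x\le c\,\ell^c\,y$.

\paragraph{Comparison densities.} Let $m$ be a real function with $[m-1]_a\le1/4$ for some $a\le b$, and put $m_t=\sfP_tm$. Power series give
\begin{equation}
\tfrac34\le m_t\le\tfrac54,\qquad[1/m_t-1]_a\le\tfrac13,\qquad[\log m_t]_a\le\tfrac13.\label{eq:m}
\end{equation}
The \emph{residual} of $m$ is obtained from $u$ by replacing $\mu$ with $m$ at the noise levels below $\tau$:
\begin{equation}
r_{m,\tau}=\bbE[\sfP_T\log f_T;\,T>\tau]+\bbE[\sfP_T\log m_T;\,T\le\tau].
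\end{equation}
It is holomorphic for $|\xi|<a$ and continuous for $|\xi|\le a$. By \eqref{eq:complex}, (P$_3$) and \eqref{eq:m},
\begin{equation}
|r_{m,\tau}(x+\rmi\xi)|\preceq\rme^{\gamma\ell/2}(1+|x|^2),\qquad|\xi|\le a.\label{eq:rgrowth}
\end{equation}
To measure the distance between $\mu$ and $m$, we set
\begin{equation}
\sigma=\mu-m,\qquad g_t=\sfP_t\sigma=f_t-m_t,\qquad v_t=\log(f_t/m_t),\qquad D_t=g_tv_t\ge0.
\end{equation}
With this notation,
\begin{equation}
u=r_{m,\tau}+\bbE[\sfP_Tv_T;\,T\le\tau].\label{eq:split}
\end{equation}
Since $3/4\le m_t\le5/4$, we have the pointwise inequalities
\begin{equation}
Q_t:=\min\{g_t^2,|g_t|\}\le cD_t,\qquad|g_t|+|v_t|\le c\big(\sqrt{D_t}+D_t\big).\label{eq:elementary}
\end{equation}

\subsection{Improving the Comparison Density}\label{sec:newton}
The first half of the iteration nearly squares the residual.

\begin{lem}\label{lem:newton}
Let $(\ell,b)$ be admissible and $1\le R\le2$. Suppose that $[m-1]_b\le1/8$ and that $|r_{m,\tau}|\le\rme^{-\ell}$ on $B_R$. Then there is a real function $\delta$, with spectrum in $B_{3\ell/b}$ and $[\delta]_{0.9b}\le\rme^{-\ell/20}$, such that
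\begin{equation}
|r_{m+\delta,\tau}(x+\rmi\xi)|\le\rme^{-1.9\ell}\qquad\text{for }|x|\le R-2\Delta,\ |\xi|\le\gamma b.
\end{equation}
\end{lem}
\begin{proof}
Write $r=r_{m,\tau}$. We first localize it. Let $\zeta=\sfP_\tau\mathbf 1_{B_{R-\Delta}}$ and $F=\zeta r$. Gaussian tail bounds give
\begin{equation}
\zeta(x)\le c\,\rme^{-(|x|-R+\Delta)^2/(4\tau)}\ \text{ for }|x|\ge R,\qquad1-\zeta(x)\le c\,\rme^{-\gamma\ell^3/4}\ \text{ for }|x|\le R-2\Delta.\label{eq:zeta}
\end{equation}
By \eqref{eq:complex} and \eqref{eq:rgrowth}, it follows that $\int|F|\preceq\rme^{-\ell}$ and that $\int|F(x+\rmi\xi)|\rmd x\preceq\rme^{\gamma\ell}$ for $|\xi|\le b$. Shifting the contour in the Fourier integral, we obtain $|\widehat F(\omega)|\preceq\min\{\rme^{-\ell},\rme^{\gamma\ell-b|\omega|}\}$. Consequently,
\begin{equation}
\|F\|_{\lambda b}\preceq\rme^{-(1-\lambda-\gamma)\ell},\qquad0\le\lambda\le0.9.\label{eq:Fnorm}
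\end{equation}

The linearization of the residual at $m$ is the operator
\[
\cL\delta=\bbE\big[\sfP_T\big((\sfP_T\delta)/m_T\big);\,T\le\tau\big].
\]
By \eqref{eq:m}, it has norm at most $4/3$ for $\|\cdot\|_a$, for every $a\le b$. Let $\Pi$ be the Fourier projection onto $B_{3\ell/b}$, and let $\langle\cdot,\cdot\rangle_a$ be the inner product of $\|\cdot\|_a$. If $\delta=\Pi\delta$ is real and $a\le b$, then
\begin{align}
\langle\cL\delta,\delta\rangle_a&\ge\tfrac23\,\bbE\big[\|\sfP_T\delta\|_a^2;\,T\le\tau\big]\label{eq:coer1}\\
&\ge\tfrac23\,\rme^{-9\theta\ell^2/b^2}\,\bbP[T\le\theta]\,\|\delta\|_a^2\ \ge\ \tfrac23\,\rme^{-2\gamma\ell}\|\delta\|_a^2,\label{eq:coer2}
\end{align}
where \eqref{eq:coer1} uses the self-adjointness of $\sfP_T$ and $[1/m_T-1]_a\le1/3$; and \eqref{eq:coer2} uses \eqref{eq:admissible} and $9\gamma^3\le\gamma$. Taking $a=0$, we see that the equation $\Pi(F+\cL\delta)=0$ has a unique real solution $\delta=\Pi\delta$ in $L^2$. Taking $a=\lambda b$ and using Cauchy--Schwarz on $B_{3\ell/b}$, we get
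\begin{equation}
[\delta]_{\lambda b}\preceq\|\delta\|_{\lambda b}\preceq\rme^{-(1-\lambda-3\gamma)\ell},\qquad0\le\lambda\le0.9.\label{eq:delta}
\end{equation}
For $\lambda=0.9$ this gives the stated bound on $\delta$.

Finally, put $q_t=(\sfP_t\delta)/m_t$. Then
\[
r_{m+\delta,\tau}=(1-\zeta)r+(1-\Pi)(F+\cL\delta)+\bbE\big[\sfP_T\big(\log(1+q_T)-q_T\big);\,T\le\tau\big].
\]
In the stated region, the first term is $\preceq\rme^{-3\ell}$ by \eqref{eq:complex}, \eqref{eq:rgrowth} and \eqref{eq:zeta}. By Cauchy--Schwarz, the second term has $[\cdot]_{\gamma b}$ norm
\[
\preceq\rme^{-3(0.9-\gamma)\ell}\|F+\cL\delta\|_{0.9b}\preceq\rme^{-2.6\ell}.
\]
The third has $[\cdot]_{\gamma b}$ norm at most $c[\delta]_{\gamma b}^2\preceq\rme^{-1.92\ell}$, by \eqref{eq:delta}.
\end{proof}

\subsection{An Energy Estimate}\label{sec:energy}
The second half shows that a density with small residual is close to $\mu$. This is the step that uses optimality. At very small noise levels, $f_t$ may be far from $m_t$ on part of the domain, so the logarithm cannot simply be linearized.

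\begin{lem}\label{lem:energy}
Let $(\ell,b)$ be admissible, $\Delta<R\le2$ and $[m-1]_{0.9b}\le1/4$. Suppose that $|r_{m,\tau}(x+\rmi\xi)|\le\rme^{-1.9\ell}$ for $|x|\le R$ and $|\xi|\le\gamma b$. Then
\begin{equation}
\bbE\Big[\int_{B_{R-\Delta}}D_T\,\rmd y;\ T\le\tau\Big]\le\rme^{-3.7\ell}.
\end{equation}
\end{lem}
\begin{proof}
The constants $c$ in this proof do not depend on $M$. Fix $x_0\in B_{R-\Delta}$ and put
\[
U=B(x_0,\Delta),\qquad\rho=\frac{\Delta^2}{32\ell},\qquad\chi(x)=\rme^{-(x-x_0)^2/(2\rho)}.
\]
Then $U\subset B_R$, $B(x_0,2\Delta)\subset\cX$, and $\chi=\rme^{-16\ell}$ on the boundary of $U$. Also $b^2\le\rho\le1$ and $\tau/\rho=32/(\gamma M^2\ell^2)$. For $t\le4\tau$ and $|\alpha|\le1$, the identity $\sfP_t\chi^\alpha=(1+\alpha t/\rho)^{-d/2}\chi^{\alpha/(1+\alpha t/\rho)}$ gives
\begin{equation}
\sfP_t\chi^\alpha\le2\chi^{\alpha-1/8}\ \text{ on }\bbR^d,\qquad|\sfP_t\chi/\chi-1|\le c/\ell\ \text{ on }U.\label{eq:chi1}
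\end{equation}
With (P$_2$), this yields
\begin{equation}
\int\chi^{1/8}\,\rmd(\mu+m)\le c,\qquad\int\chi^{1/4}\,\sfP_t(\mu+m)\,\rmd y\le c.\label{eq:chi2}
\end{equation}
The first bound in \eqref{eq:chi2} also holds for all translates of $\chi$.

Let $\nu=\mu-m\mathbf 1_\cX$ and $r=r_{m,\tau}$. By (P$_1$), $\int\chi u\,\rmd\nu\le0$. We insert \eqref{eq:split} and apply Fubini's theorem, which is justified by (P$_3$), to obtain
\begin{equation}
\bbE\Big[\int v_T\,\sfP_T(\chi\nu)\,\rmd y;\ T\le\tau\Big]\le\Big|\int\chi r\,\rmd\nu\Big|.\label{eq:test}
\end{equation}
Steps 1--3 bound the inner integral from below, for each fixed $t\le\tau$. Step 4 bounds the right-hand side.

\emph{Step 1: outside $U$.} Let $p=\sfP_t(\chi\mu)$ and $p'=\sfP_t(\chi m\mathbf 1_\cX)$. Then $p\le f_t$ and $p'\le3\chi^{7/8}$. Using $p\log p\ge-\sqrt p$, $\log f_t\le f_t$ and $|\log m_t|\le1$, we have
\[
v_t(p-p')\ge-\sqrt p-p-(1+f_t)p'.
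\]
By \eqref{eq:chi1} and \eqref{eq:chi2}, $\int p\chi^{-3/4}\le c$ and $\int_{U^c}\chi^{3/4}\le c\,\rme^{-10\ell}$. Cauchy--Schwarz therefore gives $\int_{U^c}\sqrt p\le c\,\rme^{-5\ell}$. The other two terms have integrals over $U^c$ of at most $c\,\rme^{-10\ell}$. Thus
\begin{equation}
\int_{U^c}v_t\,\sfP_t(\chi\nu)\,\rmd y\ge-c\,\rme^{-5\ell}.\label{eq:outside}
\end{equation}

\emph{Step 2: moving the weight through the convolution.} On $U$, let $w_t=\sfP_t(\chi\nu)/\sfP_t\chi$. We claim that
\begin{align}
|w_t-g_t|&\le\frac cM\,(f_t+1),\label{eq:comm1}\\
|w_t-g_t|&\le\frac cM\,\kappa*|g_t|+c\,\rme^{-4\ell}\big(1+\sfP_{4t}|\sigma|\big),\label{eq:comm2}
\end{align}
where $\kappa$ is the kernel of Lemma~\ref{lem:bernstein} for $k=8\sqrt\ell$.

To prove \eqref{eq:comm1}, fix $y\in U$ and split the integrals that define $w_t(y)$ and $g_t(y)$. Where $|x-y|\le b/\gamma$, the measures $\nu$ and $\sigma$ agree, and
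\[
|\log\chi(x)-\log\chi(y)|\le\frac{2\Delta b}{\gamma\rho}=\frac{64}{\gamma M}.
\]
By \eqref{eq:chi1}, this part contributes at most $(c/M)(f_t+m_t)$. Where $|x-y|>b/\gamma$, we have $|x-y|^2\ge\tau\ell/\gamma$, and so
\[
\phi_t(y-x)\le\phi_\tau(y-x)\le c\,\rme^{-25\ell}\phi_{2\tau}(y-x).
\]
Since $\sfP_t\chi(y)\ge\rme^{-16\ell}/2$ and $\sfP_{2\tau}(\mu+m)\preceq1$, that part contributes $\preceq\rme^{-9\ell}$.

To prove \eqref{eq:comm2}, note that $\chi\le\rme^{-64\ell}$ off $\cX$. Replacing $\nu$ by $\sigma$ thus changes $w_t$ by at most $c\,\rme^{-48\ell}$. Put $\epsilon=t/(\rho+t)$. Completing the square, and using $\phi_{(1-\epsilon)t}(x)=\bbE[\phi_t(x+\rmi\sqrt{\epsilon t}Z)]$, we find
\[
\frac{\sfP_t(\chi\sigma)(y)}{\sfP_t\chi(y)}=\bbE[g_t(y+z)],\qquad z=-\epsilon(y-x_0)+\rmi\sqrt{\epsilon t}\,Z.
\]
Here
\[
\frac{k|z|}{\sqrt t}\le8\sqrt\ell\left(\frac{\sqrt\tau\,\Delta}\rho+\sqrt{\frac\tau\rho}\,|Z|\right)\le\frac cM(1+|Z|).
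\]
For large $M$, Lemma~\ref{lem:bernstein} and averaging over $Z$ give \eqref{eq:comm2}.

\emph{Step 3: inside $U$.} Where $|g_t|>1/2$, we have $f_t+1\le6|g_t|$. For large $M$, \eqref{eq:comm1} then gives $v_tw_t\ge D_t/2$. Where $|g_t(y)|\le1/2$, we have $|v_t(y)|\le4|g_t(y)|\le2$, and $|g_t(y)||g_t(y')|\le Q_t(y)+Q_t(y')$ for every $y'$. There we use \eqref{eq:comm2}. In both cases,
\begin{equation}
v_tw_t\ge\tfrac12D_t-\frac cM\,(Q_t+\kappa*Q_t)-c\,\rme^{-4\ell}\big(1+\sfP_{4t}|\sigma|\big).\label{eq:pointwise}
\end{equation}
The inequality $\chi(y-w)\le\rme^{|w|^2/(8t)}\chi(y)^{1-4t/\rho}$ implies that $\kappa*\chi\le\chi^{1-4t/\rho}$. This is at most $2\chi$ on $U$ and at most $\chi^{1/2}$ everywhere. By \eqref{eq:elementary}, \eqref{eq:chi2} and $Q_t\le|g_t|$,
\[
\int_U\chi\,(\kappa*Q_t)\le\int(\kappa*\chi)\,Q_t\le c\int_U\chi D_t+c\,\rme^{-4\ell}.
\]
We now multiply \eqref{eq:pointwise} by $\sfP_t\chi$, which lies in $[\chi/2,2\chi]$ on $U$, integrate over $U$, and add \eqref{eq:outside}. Fixing $M$ large enough, we arrive at
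\begin{equation}
\int v_t\,\sfP_t(\chi\nu)\,\rmd y\ge\tfrac18\int_U\chi D_t\,\rmd y-c\,\rme^{-4\ell}.\label{eq:lower}
\end{equation}
By \eqref{eq:test} and \eqref{eq:lower}, the quantity $\cE=\bbE[\int_U\chi D_T;\,T\le\tau]$ is finite.

\emph{Step 4: the residual term.} Let $F=\chi r$ and $F^*(x)=\sup_{|\xi|\le\gamma b}|F(x+\rmi\xi)|$. The hypothesis and \eqref{eq:rgrowth} give
\[
F^*\le2\rme^{-1.9\ell}\chi\ \text{ on }U,\qquad F^*\preceq\rme^{\gamma\ell}\chi^{3/4}\ \text{ on }\bbR^d.
\]
In particular, $\int F\,\rmd\nu$ and $\int F\,\rmd\sigma$ differ by at most $c\,\rme^{-4\ell}$. For $t\le\theta$, define an approximate deconvolution of $F$ by
\[
F_t(y)=\bbE\big[F(y+\rmi\sqrt tZ);\ \sqrt t|Z|\le\gamma b\big],
\]
so that $|F_t|\le F^*$. Let $W=Z'+\rmi Z$, where $Z'$ is an independent copy of $Z$. Then
\[
\sfP_tF_t(x)=\bbE\big[F(x+\sqrt tW);\ \sqrt t|Z|\le\gamma b\big].
\]
By the mean value property, the conditional mean of $F(x+\sqrt tW)$ given $\sqrt t|W|\le\gamma b$ is $F(x)$. Hence
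\[
|\sfP_tF_t(x)-F(x)|\le\bbE\big[F^*(x+\sqrt tZ')+F^*(x);\ \sqrt t|W|>\gamma b\big].
\]
The last event has probability at most $c\,\rme^{-25\ell}$, because $\gamma^2b^2/t\ge100\ell$. Using \eqref{eq:chi2} and $\int\sfP_tF_t\,\rmd\sigma=\int F_tg_t$, we get
\[
\Big|\int F\,\rmd\nu\Big|\le2\rme^{-1.9\ell}\int_U\chi|g_t|\,\rmd y+c\,\rme^{-4\ell}\qquad\text{for every }t\le\theta.
\]
We average this over the law of $T$ given $T\le\theta$. By \eqref{eq:admissible}, \eqref{eq:elementary} and Cauchy--Schwarz, the result is at most $c\,\rme^{-1.89\ell}(\sqrt\cE+\cE)+c\,\rme^{-4\ell}$.

Combining this with \eqref{eq:test} and \eqref{eq:lower} gives $\cE\le c\,\rme^{-3.78\ell}$. Finally, $\chi\ge\rme^{-1/2}$ on $B(x_0,b)\subset U$, and $B_{R-\Delta}$ is covered by at most $c\,\ell^{2d}$ such balls.
\end{proof}

\subsection{The Iteration}\label{sec:iteration}

\begin{prop}\label{prop:iteration}
There are a constant $c_1$ and a nondecreasing function $L_*$, depending only on $d$ and the law of $H$, with the following property. Let $\ell_0\ge\ell_*$, $\ell_n=(3/2)^n\ell_0$ and $N\in\{0,1,\dots,\infty\}$. Suppose that
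\[
L\ge\max\{L_*(\ell_0),\,c_1J(\gamma\ell_N)\}.
\]
Then there are real functions $\delta_n$ and numbers $t_n>0$, for all finite $n\le N$, such that:
\begin{itemize}
\item $\delta_n$ has spectrum in $B_{3\ell_n^3}$, and $[\delta_n]_0\le\rme^{-\ell_n/20}$;
\item $t_n\le\min\{(Lh(\gamma\ell_n))^{-2},\,1/(16\ell_n)\}$;
\item the function $m^{(n)}=1+\delta_0+\dots+\delta_n$ takes values in $[3/4,5/4]$, and
\begin{equation}
\int_{B_1}\big|\sfP_{t_n}(\mu-m^{(n)})\big|\,\rmd y\le\rme^{-\ell_n}.\label{eq:close}
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
We first choose the widths. Let
\[
a_n=\frac{\sqrt{\ell_n}}{\gamma^{3/2}Lh(\gamma\ell_n)},\qquad b_n=\ell_n^{-2}+\sum_{j=n}^N(10/9)^{j-n}a_j,
\]
and let $\tau_n,\theta_n,\Delta_n$ be the scales associated with $(\ell_n,b_n)$. Then $b_{n+1}\le0.9b_n$. Since $(10/9)(2/3)<3/4$ and $h$ is nondecreasing,
\begin{equation}
\sum_{n=0}^N\ell_nb_n\le\frac3{\ell_0}+4\sum_{j=0}^N\ell_ja_j\le\frac3{\ell_0}+\frac cL\sum_{j=0}^N\int_{2\gamma\ell_j/3}^{\gamma\ell_j}\frac{\sqrt s}{h(s)}\,\rmd s\le\frac3{\ell_0}+\frac{cJ(\gamma\ell_N)}L.
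\end{equation}
For large $\ell_*$ and $c_1$, we therefore have $\sum_n4\Delta_n\le1$. The inequality $b_n\ge a_n$ means that $\theta_n\ge(Lh(\gamma\ell_n))^{-2}$, and
\begin{equation}
\bbP\big[T\le(Lh(\gamma\ell_n))^{-2}\big]=\bbP[H\ge h(\gamma\ell_n)]\ge\rme^{-\gamma\ell_n}.\label{eq:quantile}
\end{equation}
Thus every pair $(\ell_n,b_n)$ is admissible. Put $R_0=2$ and $R_{n+1}=R_n-4\Delta_n\ge1$. We may assume that $\sum_n\rme^{-\ell_n/20}\le1/8$.

Let $m^{(-1)}=1$. We prove by induction that
\begin{equation}
[m^{(n-1)}-1]_{b_n}\le\sum_{j<n}\rme^{-\ell_j/20},\qquad|r_{m^{(n-1)},\tau_n}|\le\rme^{-\ell_n}\ \text{ on }B_{R_n}.\label{eq:induction}
\end{equation}
For $n=0$, (P$_3$) and $\tau_0\ge\ell_0^{-5}$ show that on $B_2$,
\[
|r_{1,\tau_0}|\le\bbE\big[G+d;\ H<\ell_0^{5/2}/L\big].
\]
By dominated convergence, this is at most $\rme^{-\ell_0}$ once $L\ge L_*(\ell_0)$, for a suitable $L_*$.

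Assume \eqref{eq:induction}. Lemma~\ref{lem:newton} provides $\delta_n$. We apply Lemma~\ref{lem:energy} to $m=m^{(n)}$ with $R=R_n-2\Delta_n$ and obtain
\begin{equation}
\bbE\Big[\int_{B_{R_n-3\Delta_n}}D_T\,\rmd y;\ T\le\tau_n\Big]\le\rme^{-3.7\ell_n}.\label{eq:energy_n}
\end{equation}
By \eqref{eq:quantile}, some $t_n\le(Lh(\gamma\ell_n))^{-2}$ satisfies $\int_{B_1}D_{t_n}\le\rme^{-3.6\ell_n}$. Then \eqref{eq:close} follows from \eqref{eq:elementary}. Also $t_n\le\theta_n\le1/(16\ell_n)$.

If $n<N$, it remains to lower the cutoff from $\tau_n$ to $\tau_{n+1}$. By \eqref{eq:split},
\[
r_{m,\tau_{n+1}}=r_{m,\tau_n}+\bbE[\sfP_Tv_T;\ \tau_{n+1}<T\le\tau_n].
\]
Let $x\in B_{R_{n+1}}$, and read $\preceq$ with $\ell=\ell_n$. The first term is at most $\rme^{-1.9\ell_n}$ in modulus. In the second, split the convolution at distance $\Delta_n$ from $x$. In the near part, $\phi_T\le(2\pi\tau_{n+1})^{-d/2}\preceq1$, so \eqref{eq:energy_n} and \eqref{eq:elementary} give a contribution $\preceq\rme^{-1.85\ell_n}$. By (P$_3$), the far part is at most
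\[
c\,\rme^{-\Delta_n^2/(4\tau_n)}\,\bbE\big[\sfP_{2T}|v_T|(x)\big]\le c\,\rme^{-\gamma\ell_n^3/4}.
\]
The total is at most $\rme^{-1.5\ell_n}=\rme^{-\ell_{n+1}}$. Since $b_{n+1}\le0.9b_n$, this proves \eqref{eq:induction} for $n+1$.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\ell_0\ge\ell_*$, and apply Proposition~\ref{prop:iteration} with $N=\infty$ and $L=\max\{1,L_*(\ell_0),c_1J(\infty)\}$. For every multi-index $\alpha$,
\[
\sup|\partial^\alpha\delta_n|\le(3\ell_n^3)^{|\alpha|}\rme^{-\ell_n/20}.
\]
Hence $m^{(n)}$ converges uniformly to an infinitely differentiable function $m^{(\infty)}$, and
\[
|m^{(\infty)}-1|\le\varepsilon:=\sum_n\rme^{-\ell_n/20}\le1/8.
\]
Since $t_n\to0$, the measures $\sfP_{t_n}(\mu-m^{(n)})$ converge to $\mu-m^{(\infty)}$ when tested against continuous functions of compact support. By \eqref{eq:close}, $\mu=m^{(\infty)}$ in the interior of $B_1$.

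We return to the original coordinates, where $x_*$ is any point with $|x_*|\le A-3L$. It follows that $\mu$ has a smooth density with values in $[1-\varepsilon,1+\varepsilon]$ on $\{|x|<A-3L\}$. By (P$_2$), the remaining shell has $\mu$-mass at most $cLA^{d-1}$. The choice $\ell_0=\ell_*$ gives the density and the bound $1-O(1/A)$, with $L_0=3L$. Since $\varepsilon\to0$ as $\ell_0\to\infty$, the convergence in total variation follows as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Let $S_0\ge\max\{2,\gamma\ell_*\}$ be large, and let $S\ge S_0$ and $\ell=S/\gamma$. Choose $\ell_0\in[\ell_*,3\ell_*/2)$ and $N$ such that $\ell_N=\ell$. Since $J(S)\ge J(2)>0$, there is a constant $c_2$ such that $L=c_2J(S)$ is at least $1$ and satisfies the hypothesis of Proposition~\ref{prop:iteration}. Let $|x_*|\le A-3L$, and put
\[
m=m^{(N)},\qquad t=t_N,\qquad k=L\sqrt S\,h(S).
\]
Then $k^2t\le S$. Monotonicity of $h$ and Markov's inequality $h(S)\le c\,\rme^{S/2}$ give
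\begin{equation}
S^2/c\le k\le cS^2\rme^{S/2}.\label{eq:k}
\end{equation}

Let $\psi_0(z)=(\bar R^2-z^2)\Psi(z)^2$. We take the constant $\bar R$ so large that $\frac34\int\psi_0^+>\frac54\int\psi_0^-$, where $\psi_0^\pm$ are the positive and negative parts on $\bbR^d$. The function $\psi(x)=\psi_0(kx)\rme^{-2\ell x^2}$ is nonpositive outside $B_{\bar R/k}$. By \eqref{eq:k}, $\ell/k^2\to0$ as $S\to\infty$. Thus, for large $S_0$,
\begin{equation}
\int\psi m\,\rmd x\ge k^{-d}/c.\label{eq:psi_m}
\end{equation}
Put $\psi_t(y)=\bbE[\psi(y+\rmi\sqrt tZ)]$, so that $\sfP_t\psi_t=\psi$ by the mean value property. From \eqref{eq:PW}, $k^2t\le S$ and $2\ell t\le1/8$, we get
\[
|\psi_t(y)|\le c\,\rme^{-2\ell|y|^2}\,\bbE\big[\rme^{4\sqrt S|Z|+|Z|^2/8}\big]\le c\,\rme^{16S-2\ell|y|^2}.
\]
Using \eqref{eq:close} on $B_1$ and (P$_2$) outside it, we obtain
\begin{equation}
\Big|\int\psi\,\rmd(\mu-m)\Big|=\Big|\int\psi_t\,\sfP_t(\mu-m)\,\rmd y\Big|\le c\,\rme^{16S-100dS}.\label{eq:psi_err}
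\end{equation}
By \eqref{eq:k}, the bound in \eqref{eq:psi_err} is smaller than the bound in \eqref{eq:psi_m} when $S_0$ is large. Therefore $\int\psi\,\rmd\mu>0$, and $\supp(\mu)$ meets $B_{\bar R/k}$. In the original coordinates, there is a support point within $\bar R/(\sqrt S\,h(S))$ of $x_*$. This proves the first claim with $c_0=\max\{3c_2,\bar R\}$.

If $c_0J(S)\le A/2$, then the intervals of length $2c_0/(\sqrt S\,h(S))$ centered at the amplitude levels cover $[0,A/2]$. This gives the bound on $K(A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
The hypothesis gives $h(s)\ge s^{1/\beta}/c$ for $s\ge1$. If $\beta<2/3$, then $J(\infty)<\infty$. If $\beta=2/3$, then $J(S)\le c\log S$, and we apply Theorem~\ref{thm:gaps} with $\log S$ equal to a small multiple of $A$. If $\beta>2/3$, then $J(S)\le cS^{3/2-1/\beta}$, and we take $S$ to be a small multiple of $A^{2\beta/(3\beta-2)}$. This yields
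\[
K(A)\ge c^{-1}AS^{1/2+1/\beta}\ge c^{-1}A^{4\beta/(3\beta-2)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}
A peak constraint and Gaussian noise do not by themselves force the optimal input to be discrete. When the receiver knows the gain, rare large gains control the fine structure of the input. With Rayleigh fading they raise the number of levels from order $A^{4/3}$ to at least order $A^2$. With log-normal or gamma--gamma fading they produce a smooth density outside a boundary layer of bounded width.

The main open problem is the converse. For regular tails of the form $\exp(-x^\beta)$, we expect the exponent $4\beta/(3\beta-2)$ and the threshold $\beta=2/3$ to be sharp, but we have not proved this. For $2/3\le\beta<2$ we do not know whether the support is finite. The upper bounds of~\cite{Li,Fan} rely on the total positivity of a single Gaussian kernel, which is lost on averaging over the gain. It would also be of interest to describe the input inside the boundary layer, and to treat matrix-valued gains.

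\appendix
\section{Proof of Proposition~\ref{prop:properties}}\label{app:properties}
We work in the original coordinates, with $T=H^{-2}$. By \eqref{eq:standing}, both $\bbE[1/T]$ and $\bbE|\log T|$ are finite.

For fixed $t$, the map $P_X\mapsto I(X;X+\sqrt tZ)$ is weakly continuous and strictly concave on the distributions on $\cX$, and it is bounded by $A^2/(2t)$. By dominated convergence, its average over $T$ is also weakly continuous and strictly concave. A maximizer therefore exists and is unique, and uniqueness makes it isotropic.

\emph{Proof of (P$_1$).} We use the standard optimality condition for a channel of finite capacity~\cite{Kemperman}: the relative entropy from the conditional output law at $x$ to the optimal output law is at most the capacity for every allowed $x$, with equality for $P_{X^*}$-almost every $x$. For the channel $X\mapsto(Y,H)$, this relative entropy equals $C(A)-u(x)$, by \eqref{eq:mu}. Let $\hat x_t(y)=\bbE[X^*\mid X^*+\sqrt tZ=y]$. Then $\nabla\log f_t(y)=(\hat x_t(y)-y)/t$ and $|\hat x_t|\le A$. Hence $u$ is continuously differentiable, with
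\begin{equation}
\nabla u(x)=\bbE\big[\big(\hat x_T(x+\sqrt TZ)-x\big)/T\big].\label{eq:gradient}
\end{equation}
By continuity, $u$ vanishes on the whole support.

\emph{Proof of (P$_2$).} Suppose that a unit ball has mass $a>0$, and let $x$ be a support point in it. Then $f_t(y)\ge a(2\pi t)^{-d/2}\exp(-(|y-x|^2+4)/t)$. Therefore
\[
0=u(x)\ge\log a-\bbE\big[\tfrac d2\log(2\pi T)+d+4/T\big],
\]
which bounds $a$.

\emph{Proof of (P$_3$).} From (P$_2$) we get $f_t\le c(1+t^{-d/2})$, which gives the upper bound on $\log f_T$. For $x\in\cX$, Jensen's inequality gives $0\le u(x)\le\bbE[\log f_{2T}(x)]$. Since the positive part of $\log f_{2T}(x)$ has mean at most $c$, so does its negative part. Fix $0<s_1\le s_2$ with $\bbP[s_1\le T\le s_2]>1/2$. Then $f_{2t}(x)\ge1/c$ for some $t\in[s_1,s_2]$. By (P$_2$), there is a constant $R'$ such that the mass outside $B(x,R')$ contributes at most half of this lower bound. Thus $\mu(B(x,R'))\ge1/c$ for every $x\in\cX$. Taking $x$ to be the point of $\cX$ nearest to $y$, we conclude that for all $t>0$,
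\[
f_t(y)\ge c^{-1}t^{-d/2}\exp\big(-(\dist(y,\cX)^2+R'^2)/t\big).
\]

\emph{Proof of (P$_4$).} Let $A'$ be the largest amplitude in the support. It is positive because $C(A)>0$. No posterior distribution is a point mass, so $|\hat x_t|<A'$. By \eqref{eq:gradient}, $x\cdot\nabla u(x)<0$ for $|x|\ge A'$. Together with (P$_1$), this forces $A'=A$, and it shows that $u>0$ at amplitudes slightly below $A$. Next, the Hessian of $\log f_t$ equals the posterior covariance divided by $t^2$, minus $I/t$. Its eigenvalues are at most $A^2/t^2-1/t$. If $A^2\bbE[H^4]<\bbE[H^2]$, then $u$ is strictly concave. Being nonnegative on $\cX$, it cannot vanish in the interior.

\emph{Proof of (P$_5$).} This is Smith's argument~\cite{Smith}. By \eqref{eq:complex} and (P$_3$), the expectation that defines $u(x+\rmi\xi)$ converges locally uniformly for $|\xi|^2<2a$. Thus $u$ is real analytic. By \eqref{eq:gradient}, its restriction to a line through the origin is not constant, so that restriction has finitely many zeros in $[-A,A]$. \qed

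\end{document}
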